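\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\near}{near}

\begin{document}

\title{A Short Proof of Hardness of Metric Dimension\\ in Graphs of Constant Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Metric Dimension} one looks for a smallest set $S$ of vertices of a graph such that every vertex is determined by its distances to the members of $S$.
Li and Pilipczuk proved that this problem is NP-hard in graphs of treewidth $24$, and two recent preprints lowered the constant to $3$ and to $2$.
We give a simpler proof of the theorem of Li and Pilipczuk.
Our graph is a forest plus two vertices, and its analysis rests on a single breadth-first search.
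The proof yields NP-hardness for treewidth $3$, pathwidth $4$ and feedback vertex set number $2$ simultaneously, which also answers a question of Tale.
\end{abstract}

\section{Introduction}
A vertex $s$ of a connected graph $G$ \emph{resolves} a pair of vertices $\{w,w'\}$ if $\dist(s,w)\neq\dist(s,w')$.
A set $S\subseteq V(G)$ is \emph{resolving} if each pair of distinct vertices is resolved by a member of $S$.
Given $G$ and an integer, the \textsc{Metric Dimension} problem is to decide whether $G$ has a resolving set whose size is at most that integer.

Resolving sets go back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}.
A smallest one can be found in polynomial time in trees~\cite{HM,Slater} and in outerplanar graphs~\cite{DPSL}.
On the other hand, the problem is NP-hard in planar graphs~\cite{DPSL} and W[2]-hard for the solution size~\cite{HN}.

The first lower bound for treewidth is due to Bonnet and Purohit~\cite{BP}, who proved W[1]-hardness, even for pathwidth.
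Galby et al.~\cite{GKMST} extended it to pathwidth plus feedback vertex set number.
Li and Pilipczuk~\cite{LP} showed NP-hardness in graphs of treewidth, and in fact pathwidth, at most $24$; more than twenty lemmas in their proof are needed to check that the intended solution is resolving.
Recently, Benoit~\cite{Benoit} reached the optimal treewidth $2$ with an intricate reduction from satisfiability.
Chakraborty, Ordyniak and Siebertz~\cite{COS} then gave a much shorter reduction from \textsc{Vertex Cover}, which produces planar graphs of treewidth $3$ and pathwidth at most $4$.
Theirs is the simplest earlier proof that we know of.
In this work we give a still simpler one.

\begin{theorem}\label{thm:main}
\textsc{Metric Dimension} is NP-hard in graphs that have treewidth at most $3$, pathwidth at most $4$, and a feedback vertex set of size $2$.
\end{theorem}

Theorem~\ref{thm:main} contains the result of~\cite{LP}, for both treewidth and pathwidth.
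It gives neither the treewidth bound of~\cite{Benoit} nor the planarity and the connected bags of~\cite{COS}.
However, the feedback vertex set number is unbounded in all three of these constructions.
Tale~\cite{Tale} asked whether the problem is NP-hard when this parameter and the pathwidth are both constant, and Theorem~\ref{thm:main} shows that it is.
In particular, unless $\mathrm{P}=\mathrm{NP}$, there is no XP algorithm for the feedback vertex set number, a possibility left open in~\cite{GKMST}.

Our reduction has the same plan as that of~\cite{COS}.
Each vertex of a \textsc{Vertex Cover} instance becomes a component behind a common separator of size two.
Each edge becomes a pair of \emph{markers}, one in the component of either endpoint, whose distance from the separator identifies the edge.
Pairs of leaves force some vertices into the solution, a standard device (see, e.g.,~\cite{BP,GKMST}), and these \emph{forced vertices} resolve every pair except the marker pairs.

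We simplify both the construction and its verification.
In~\cite{COS} a component is a ladder, attached to the separator through an entrance gadget, and the separator carries forced vertices of its own.
Here the only gadget is a path with a marker in the middle and a forced vertex at each end (Section~\ref{ss:construction}).
The components are trees, so the treewidth bound is immediate (Section~\ref{ss:treewidth}).

The main saving is in the verification.
The proof in~\cite{COS} computes the distances from the separator, then the distances from the forced vertices to the markers, and then separates the remaining vertices class by class with further distance estimates.
We design the graph so that it suffices to know, for each vertex, \emph{which forced vertices are nearest to it and how far away they are}.
One breadth-first search gives this information for the whole graph (Section~\ref{ss:bfs}).
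It shows at once that almost all pairs are resolved and that the marker pairs are not.
Soundness (Section~\ref{ss:soundness}) and completeness (Section~\ref{ss:completeness}) then take a few lines each.

\section{Preliminaries}
Graphs are finite, simple, undirected and unweighted.
A \emph{feedback vertex set} is a set of vertices whose removal leaves a forest.

Two leaves with a common neighbor are called \emph{twins}.
Exchanging two twins and fixing all other vertices is an automorphism.
Hence no third vertex resolves a pair of twins, so a resolving set contains at least one of them, and the exchange maps resolving sets to resolving sets.

Fix a nonempty set $F$ of vertices of a connected graph. For a vertex $w$, let
$$\level(w)=\min_{f\in F}\dist(w,f)\qquad\text{and}\qquad \near(w)=\{f\in F~|~\dist(w,f)=\level(w)\}.$$
We call $(\level(w),\near(w))$ the \emph{signature} of $w$.
It is determined by the distances from $w$ to the members of $F$, so two vertices with different signatures are resolved by a member of $F$.

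The \emph{parents} of $w$ are its neighbors of level $\level(w)-1$.
For $w\notin F$, a shortest path from $w$ to $F$ is precisely an edge to a parent followed by a shortest path from that parent to $F$. Therefore
\begin{equation}\label{eq:bfs}
\near(w)=\bigcup_{p\text{ is a parent of }w}\near(p)\qquad\text{for every }w\notin F.
\end{equation}

\section{Reduction from Vertex Cover to Metric Dimension}\label{sec:reduction}
We start from the following NP-hard problem~\cite{Karp}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Vertex Cover}\\[1mm]
\textbf{Input:} A graph $H$ and an integer $k$.\\[1mm]
\textbf{Question:} Is there a set of at most $k$ vertices of $H$ that contains an endpoint of every edge?
\end{minipage}}
\medskip

We may assume that $H$ has $m\geq 1$ edges and no isolated vertices.
We build a graph $G$ that has a resolving set of size at most $4m+k$ if and only if $(H,k)$ is a yes-instance.

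\subsection{Construction of the graph}\label{ss:construction}
Give the edges $e$ of $H$ pairwise distinct numbers $\ell_e\in\{5,\ldots,m+4\}$.
An \emph{incidence} is a pair $\alpha=(v,e)$, where $v$ is an endpoint of the edge $e$; there are $2m$ incidences.

Create two \emph{hubs} $a$ and $b$, and a \emph{selector} $s_v$ for each $v\in V(H)$.
Then, for each incidence $\alpha=(v,e)$, do the following (see Figure~\ref{fig:gadget}).
\begin{enumerate}
\item Create a path
$P_\alpha=x_\alpha^0,\,x_\alpha^1,\,\ldots,\,x_\alpha^{\ell_e-1},\,z_\alpha,\,y_\alpha^{\ell_e-1},\,\ldots,\,y_\alpha^1,\,y_\alpha^0$.
Its middle vertex $z_\alpha$ is a \emph{marker}.
\item Add a twin $\bar x_\alpha$ of the leaf $x_\alpha^0$ and a twin $\bar y_\alpha$ of the leaf $y_\alpha^0$.
\item Make $a$ adjacent to $x_\alpha^2$ and $y_\alpha^4$, make $b$ adjacent to $y_\alpha^2$ and $x_\alpha^4$, and make $s_v$ adjacent to $x_\alpha^3$.
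\end{enumerate}
The resulting graph $G$ is connected, has $O(m^2)$ vertices, and can be built in polynomial time.
The graph $G-\{a,b\}$ has one component $T_v$ for each $v\in V(H)$.
It is a tree, formed by $s_v$ and the paths $P_{(v,e)}$ with their added leaves.

Let $X$ be the set of all vertices $x_\alpha^0$ and let $Y$ be the set of all vertices $y_\alpha^0$.
The members of $F=X\cup Y$ are the \emph{forced vertices}.
We have $|X|=|Y|=2m\geq 2$ and $|F|=4m$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.6cm,y=0.9cm,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm,font=\small}]
\node[vx,fill=black!20] (x0) at (0,1.3) {$x^0$};
\node[vx,fill=black!20] (y0) at (0,-1.3) {$y^0$};
\foreach \i in {1,...,5} {
  \node[vx] (x\i) at (\i,1.3) {$x^{\i}$};
  \node[vx] (y\i) at (\i,-1.3) {$y^{\i}$};
}
\node[vx] (z) at (6,0) {$z$};
\node[vx] (xb) at (2,2.3) {$\bar x$};
\node[vx] (yb) at (2,-2.3) {$\bar y$};
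\node[vx,very thick] (a) at (3,0.43) {$a$};
\node[vx,very thick] (b) at (3,-0.43) {$b$};
\node[vx,very thick] (s) at (4,2.3) {$s_v$};
\draw (x0)--(x1)--(x2)--(x3)--(x4)--(x5)--(z)--(y5)--(y4)--(y3)--(y2)--(y1)--(y0);
\draw (x1)--(xb) (y1)--(yb) (x3)--(s);
\draw (x2)--(a)--(y4) (y2)--(b)--(x4);
\node at (-0.7,-3.1) {\small level};
\foreach \i in {0,...,6} { \node at (\i,-3.1) {\small $\i$}; }
\end{tikzpicture}
\caption{The gadget of an incidence $\alpha=(v,e)$ with $\ell_e=6$, without the subscripts $\alpha$.
Forced vertices are shaded. The hubs are common to all gadgets, and $s_v$ is common to the gadgets of $v$.}
\label{fig:gadget}
\end{figure}

\subsection{Distances to the forced vertices}\label{ss:bfs}
From now on, signatures are taken with respect to $F$.

\begin{lemma}\label{lem:bfs}
The following statements hold in $G$.
\begin{enumerate}
\item[(a)] The only pairs of distinct vertices with equal signatures are $\{\bar x_\alpha,x_\alpha^2\}$ and $\{\bar y_\alpha,y_\alpha^2\}$ for the incidences $\alpha$, and $\{z_{(u,e)},z_{(v,e)}\}$ for the edges $e=uv$ of $H$.
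\item[(b)] A marker $z_{(v,e)}$ is at distance $\ell_e$ from every forced vertex and at distance $\ell_e-3$ from both hubs.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that the signatures are as in the table below, where $\alpha=(v,e)$.
The rows for $y_\alpha^t$, $\bar y_\alpha$ and $b$ are obtained from the first four rows by exchanging $x$ with $y$, $X$ with $Y$, and $a$ with $b$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}
\hline
vertex & $\level$ & parents & $\near$\\
\hline
$x_\alpha^t$ for $0\leq t\leq 3$ & $t$ & $x_\alpha^{t-1}$ if $t\geq 1$ & $\{x_\alpha^0\}$\\
$\bar x_\alpha$ & $2$ & $x_\alpha^1$ & $\{x_\alpha^0\}$\\
$a$ & $3$ & $x_\beta^2$ for all incidences $\beta$ & $X$\\
$x_\alpha^t$ for $4\leq t<\ell_e$ & $t$ & $x_\alpha^{t-1}$, and also $b$ if $t=4$ & $\{x_\alpha^0\}\cup Y$\\
\hline
$s_v$ & $4$ & $x_\beta^3$ for the incidences $\beta$ of $v$ & $\{x_\beta^0~|~\beta\text{ is an incidence of }v\}$\\
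$z_\alpha$ & $\ell_e$ & $x_\alpha^{\ell_e-1}$ and $y_\alpha^{\ell_e-1}$ & $X\cup Y$\\
\hline
\end{tabular}
\end{center}
The number in the second column is zero exactly on $F$, it changes by one along every edge, and every vertex outside $F$ has a neighbor with a smaller number.
So this number is the distance to $F$.
The third column can now be read off the construction, and the fourth follows from~\eqref{eq:bfs}.

Since $|X|=|Y|\geq 2$, the last column shows that two vertices on the same level have the same set $\near$ only if they are $\bar x_\alpha$ and $x_\alpha^2$, or $\bar y_\alpha$ and $y_\alpha^2$, or two markers.
Two markers are on the same level exactly when they come from the same edge of $H$. This proves~(a).

The first part of~(b) is the last row of the table.
For the second part, each hub reaches $z_\alpha$ in $\ell_e-3$ steps through $x_\alpha^4$ or $y_\alpha^4$.
No path is shorter, because the levels of the hub and of $z_\alpha$ differ by $\ell_e-3$.
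\end{proof}

\subsection{Soundness of the reduction}\label{ss:soundness}

\begin{lemma}\label{lem:soundness}
If $G$ has a resolving set $S$ with $|S|\leq 4m+k$, then $H$ has a vertex cover of size at most $k$.
\end{lemma}
\begin{proof}
After exchanging twins where necessary, we may assume that $F\subseteq S$.
Let $C$ be the set of those $v\in V(H)$ for which $T_v$ contains a vertex of $S\setminus F$.
The trees are disjoint, so $|C|\leq|S\setminus F|\leq k$.

Consider an edge $e=uv$ of $H$ and its two markers.
By Lemma~\ref{lem:bfs}(b), they are not resolved by any vertex of $F$.
A path to either marker from a vertex $w$ outside $T_u$ and $T_v$ contains a hub.
So, by Lemma~\ref{lem:bfs}(b) again, such a vertex $w$ is at distance $\min(\dist(w,a),\dist(w,b))+\ell_e-3$ from both markers.
Hence the member of $S$ that resolves them lies outside $F$ and in $T_u$ or $T_v$, which means that $u\in C$ or $v\in C$.
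\end{proof}

\subsection{Treewidth bound of the graph}\label{ss:treewidth}

\begin{lemma}\label{lem:width}
The graph $G$ has a feedback vertex set of size $2$, treewidth at most $3$, and pathwidth at most $4$.
\end{lemma}
\begin{proof}
The graph $G-\{a,b\}$ is a forest, and adding a vertex increases treewidth and pathwidth by at most one.
This gives the first two claims.
Every component of $T_v-s_v$ is a path with two added leaves, so it has pathwidth $1$.
Thus each $T_v$ has pathwidth at most $2$, and $G$ has pathwidth at most $4$.
\end{proof}

\subsection{Completeness of the reduction}\label{ss:completeness}

\begin{lemma}\label{lem:completeness}
If $C$ is a vertex cover of $H$, then $F\cup\{s_v~|~v\in C\}$ is a resolving set of $G$ of size $4m+|C|$.
\end{lemma}
\begin{proof}
Pairs with different signatures are resolved by members of $F$, so only the pairs listed in Lemma~\ref{lem:bfs}(a) remain.
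Every path from $y_\alpha^0$ to $\bar x_\alpha$ passes through $x_\alpha^2$, so $y_\alpha^0$ resolves $\{\bar x_\alpha,x_\alpha^2\}$.
In the same way, $x_\alpha^0$ resolves $\{\bar y_\alpha,y_\alpha^2\}$.

Now let $e=uv$ be an edge of $H$, say with $v\in C$.
Walking along $P_{(v,e)}$ from $x_{(v,e)}^3$ shows that $\dist(s_v,z_{(v,e)})\leq 1+(\ell_e-3)$.
Every path from $s_v$ to $z_{(u,e)}$ passes through a hub, and $s_v$ is not adjacent to a hub.
Hence $\dist(s_v,z_{(u,e)})\geq 2+(\ell_e-3)$ by Lemma~\ref{lem:bfs}(b), and $s_v$ resolves the two markers of $e$.
\end{proof}

By Lemmas~\ref{lem:soundness} and~\ref{lem:completeness}, the instances $(H,k)$ and $(G,4m+k)$ are equivalent.
Together with Lemma~\ref{lem:width}, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{11}

\bibitem{Benoit}
T.~Benoit.
Metric Dimension is NP-complete on graphs of treewidth two.
arXiv:2610.21133, 2026.

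\bibitem{BP}
\'E.~Bonnet and N.~Purohit.
Metric dimension parameterized by treewidth.
\emph{Algorithmica}, 83:2606--2633, 2021.

\bibitem{COS}
D.~Chakraborty, S.~Ordyniak, and S.~Siebertz.
Metric Dimension parameterized by bag-connected treewidth and bag-connected pathwidth.
arXiv:2611.09733, 2026.

\bibitem{DPSL}
J.~D\'{\i}az, O.~Pottonen, M.~Serna, and E.~J. van Leeuwen.
Complexity of metric dimension on planar graphs.
\emph{Journal of Computer and System Sciences}, 83(1):132--158, 2017.

\bibitem{GKMST}
E.~Galby, L.~Khazaliya, F.~Mc~Inerney, R.~Sharma, and P.~Tale.
Metric dimension parameterized by feedback vertex set and other structural parameters.
\emph{SIAM Journal on Discrete Mathematics}, 37(4):2241--2264, 2023.

\bibitem{HM}
F.~Harary and R.~A. Melter.
On the metric dimension of a graph.
\emph{Ars Combinatoria}, 2:191--195, 1976.

\bibitem{HN}
S.~Hartung and A.~Nichterlein.
On the parameterized and approximation hardness of metric dimension.
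In \emph{28th Conference on Computational Complexity}, pages 266--276. IEEE, 2013.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{LP}
S.~Li and M.~Pilipczuk.
Hardness of metric dimension in graphs of constant treewidth.
In \emph{IPEC 2021}, volume 214 of \emph{LIPIcs}, pages 24:1--24:13, 2021. Full version: arXiv:2102.09791.

\bibitem{Slater}
P.~J. Slater.
Leaves of trees.
\emph{Congressus Numerantium}, 14:549--559, 1975.

\bibitem{Tale}
P.~Tale.
On the hardness of strong metric dimension.
arXiv:2608.06747, 2026.

\end{thebibliography}
\end{document}
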